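\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{que}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EG}{\mathrm{EG}}

\title[Semigroup identities in locally graded groups]{Bergman's problem on semigroup identities for locally graded groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1981 Bergman asked whether the identities of a semigroup carry over to a group that it generates.
Ivanov and Storozhev showed that in general they do not. Macedo\'nska and S{\l}anina gave a positive answer
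for locally residually finite groups and for those locally graded groups that have no free subsemigroup of rank $2$.
We prove that the answer is positive for all locally graded groups.
Hence a subsemigroup of a locally graded group satisfies a nontrivial identity iff it generates an extension of a
nilpotent group by a locally finite group of finite exponent. In particular a linearly ordered cancellative
semigroup with a nontrivial identity embeds into a nilpotent group.

The same method shows that a finitely generated subsemigroup of an elementary amenable group either
contains a free semigroup of rank $2$ or generates a virtually nilpotent group.
\end{abstract}

\maketitle

\section{Introduction}

A cancellative semigroup $S$ with a nontrivial identity satisfies the Ore condition and so has a group of fractions
$G=SS^{-1}$. If $S$ is commutative, then so is $G$. By the work of Mal'cev~\cite{Ma:NS} and of Neumann and
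Taylor~\cite{NT:SNG}, nilpotence of any given class can be expressed by a semigroup identity as well, and this identity
again passes from $S$ to $G$. In 1981 Bergman~\cite{Be:HGS} asked whether \emph{every} identity of $S$ holds in $G$.
This is also known as the GB-problem.

Ivanov and Storozhev~\cite{IS:IGF} answered it in the negative by constructing a semigroup with a nontrivial identity
whose group of fractions contains a nonabelian free group.
The usual way to exclude constructions of this type is to consider locally graded groups, that is, groups in which
every nontrivial finitely generated subgroup has a proper subgroup of finite index.
This class contains all residually finite, linear, elementary amenable and locally indicable groups, and it is closed
under subgroups, extensions and direct products. See~\cite{Mc:DP} for its role in other problems on group laws.

Locally graded groups that themselves satisfy a nontrivial semigroup identity were described by Burns and
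Medvedev~\cite{BM:GL}, following work of Shalev~\cite{Sh:CC} and of Burns, Macedo\'nska and Medvedev~\cite{BMM:GS}.
Macedo\'nska and S{\l}anina~\cite{MS:GB} took up Bergman's problem for locally graded groups. They solved it for
locally residually finite groups and for locally graded groups without a free subsemigroup of rank $2$;
see also~\cite{MS:OI}. The latter restriction rules out in advance the behaviour of the
Ivanov--Storozhev example, and to our knowledge the problem for locally graded groups has remained open.

We solve this problem in Theorem~\ref{thm:main}. We derive the solution from a structure theorem that holds for all
finitely generated groups (Theorem~\ref{thm:residual}). Our method also extends the results of Chou and Grigorchuk on
groups without free subsemigroups to their generating semigroups (Theorem~\ref{thm:ea}).

\subsection{Definitions}
Words never contain inverses. An \emph{identity} $u\approx v$ is a pair of nonempty words. It is \emph{nontrivial} if
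$u\neq v$, and its \emph{length} is the larger of the lengths of $u$ and $v$. A subset $T$ of a group or semigroup
\emph{satisfies} $u\approx v$ if $u$ and $v$ have the same value whenever the variables are replaced by elements of $T$.
Mal'cev's words are given by
\[ u_0:=x,\quad v_0:=y,\quad u_{c+1}:=u_c\,z_{c+1}\,v_c,\quad v_{c+1}:=v_c\,z_{c+1}\,u_c. \]
Every nilpotent group of class at most $c$ satisfies $u_c\approx v_c$~\cite{Ma:NS}.

When we say that a subsemigroup $S$ \emph{generates} a group $G$, we mean generation as a group.
Elements $x,y\in G$ form a \emph{free pair} if distinct nonempty words in two letters have distinct values at $(x,y)$.
So $S$ contains a free pair iff it has a free subsemigroup of rank $2$.
The \emph{finite residual} of $G$ is the intersection of all normal subgroups of finite index.
The class of \emph{elementary amenable} groups is the closure of the class of finite and abelian groups under
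subgroups, quotients, extensions and directed unions.

A subset $T$ of $G$ is \emph{thick} if for every finite $F\subseteq G$ there exists $s\in G$ with $Fs\subseteq T$.
A generating subsemigroup with a nontrivial identity is thick by Lemmas~\ref{lem:identity} and~\ref{lem:thick}.

\begin{exa}\label{exa:heis}
Let $G$ be the free nilpotent group of class $2$ on $a,b$, and let $S$ be the semigroup generated by $a,b$.
Then $S$ satisfies $u_2\approx v_2$ and is thick. However $S$ is disjoint from the kernel of the homomorphism
$G\to\Z$ that maps $a$ and $b$ to $1$. So the property of being generated by elements of $S$ is lost
as soon as we pass to this kernel.
\end{exa}

\subsection{Results}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $G$ be a locally graded group that is generated by a subsemigroup $S$.
Then $G$ satisfies every identity of $S$.
\end{thm}

Together with the theorem of Burns and Medvedev this determines which subsemigroups of locally graded groups
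satisfy a nontrivial identity.

\begin{cor}\label{cor:structure}
Let $G$ be a locally graded group that is generated by a subsemigroup $S$. Then the following are equivalent:
\begin{enumerate}
\item\label{it:id} $S$ satisfies a nontrivial identity.
\item\label{it:nb} For some $c,e\geq1$, the group $G$ has a nilpotent normal subgroup $N$ of class at most $c$ such that
$G/N$ is locally finite of exponent dividing $e$.
\item\label{it:malcev} For some $c,e\geq 1$, the semigroup $S$ satisfies
\[ u_c(x^e,y^e,z_1^e,\dots,z_c^e)\approx v_c(x^e,y^e,z_1^e,\dots,z_c^e). \]
\end{enumerate}
Moreover $c$ and $e$ can be chosen depending only on the length of the identity in~\eqref{it:id}.
\end{cor}

For ordered semigroups we obtain a statement whose hypothesis mentions no group.

\begin{cor}\label{cor:ordered}
Let $S$ be a semigroup with a linear order such that $a<b$ implies $as<bs$ and $sa<sb$ for all $a,b,s\in S$.
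If $S$ satisfies a nontrivial identity of length $n$, then $S$ embeds into a nilpotent group whose class is bounded in
terms of $n$.
\end{cor}

Theorem~\ref{thm:main} will follow from the next result, in which the group need not be locally graded and the set
satisfying the identity need not be a semigroup.

\begin{thm}\label{thm:residual}
Let $G$ be a finitely generated group with finite residual $R$, and let $T$ be a thick subset of $G$ that satisfies a
nontrivial identity. Then
\begin{enumerate}
\item\label{it:top} $G/R$ is virtually nilpotent and satisfies every identity of $T$;
\item\label{it:bottom} $R$ is finitely generated and has no proper subgroup of finite index.
\end{enumerate}
\end{thm}

It is not enough here that $T$ generates $G$ or is a coset of a subgroup of finite index.
The reflections in the infinite dihedral group have both properties and satisfy $x^2\approx y^2$, but the group does not
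satisfy this identity.

The four results above are proved in Section~\ref{sec:identities}. The main task is to show that $R$ is finitely
generated. If all of $G$ has no free pair, this follows from an induction that goes back to Milnor~\cite{Mi:GS} and
Rosset~\cite{Ro:PG}, see Longobardi, Maj and Rhemtulla~\cite{LMR:GN}: the kernel of a map onto $\Z$ is finitely generated
and again has no free pair. In our situation the hypothesis gives no direct information on pairs in such a kernel,
as Example~\ref{exa:heis} shows. We therefore adjoin one suitable element $s$ to the current kernel $K$ at each step of
the induction. The group $\langle K,s\rangle$ has sufficiently many generating sets inside $T$ to apply the
invariant of Bieri, Neumann and Strebel~\cite{BNS:GI}. This is done in Section~\ref{sec:kernels}.

That argument needs no identity, only the absence of free pairs. In Section~\ref{sec:ea} we use it to prove the
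following.

\begin{thm}\label{thm:ea}
Let $G$ be a finitely generated group that is generated by a subsemigroup without free pairs. Let $N$ be a normal
subgroup of $G$ with $G/N$ elementary amenable. Then $G/N$ is virtually nilpotent and $N$ is finitely generated.
\end{thm}

If $G$ itself has no free pair, the first conclusion is due to Rosenblatt~\cite{Ro:IM} for solvable groups and to
Chou~\cite{Ch:EA} in general, and the second is due to Grigorchuk~\cite[Theorem 5.2]{Gr:GC}.
For $N=1$ we obtain an analogue of the alternative of Okni\'nski and Salwa~\cite{OS:GT} for subsemigroups of linear
groups.

\begin{cor}\label{cor:growth}
A finitely generated subsemigroup of an elementary amenable group either contains a free pair or generates a virtually
nilpotent group. In particular its growth is exponential or polynomial.
\end{cor}

Our methods do not decide the following.

\begin{que}
Does Theorem~\ref{thm:main} hold for left orderable groups, or for amenable groups, in place of locally graded ones?
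\end{que}

\section{Free pairs and thick sets}\label{sec:pairs}

Sections~\ref{sec:kernels} and~\ref{sec:ea} are concerned with groups $G$ that satisfy the following condition:
\begin{equation}\label{eq:nf}
\text{every finite } F\subseteq G \text{ has a translate } Fs,\ s\in G, \text{ that contains no free pair.}
\end{equation}
Clearly~\eqref{eq:nf} holds if $G$ has a thick subset without free pairs.
The first three lemmas are standard. We include their short proofs.

\begin{lem}\label{lem:relation}
If elements $x,y$ of a group do not form a free pair, then there are words $u,v$ of equal length such that
$x\,u(x,y)=y\,v(x,y)$.
\end{lem}

\begin{proof}
Take two distinct words with the same value at $(x,y)$ and cancel their longest common prefix. This leaves words $p,q$
with the same value. If both are nonempty, they start with different letters, and we use $pq$ and $qp$.
Otherwise one of them, say $p$, is nonempty and has value $1$. Let $\ell$ be the letter with which $p$ does not start,
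and use $p\ell$ and $\ell p$. In both cases we have two words of equal length and equal value with different
first letters.
\end{proof}

\begin{lem}\label{lem:identity}
A subset of a group that satisfies a nontrivial identity contains no free pair.
\end{lem}

\begin{proof}
Let $u\approx v$ be the identity. It suffices to replace each variable by $x$ or $y$ so that $u$ and $v$ stay distinct.
If their lengths differ, any replacement does this. Otherwise choose a position in which they differ, replace the
variable that $u$ has in this position by $x$, and replace all other variables by $y$.
\end{proof}

\begin{lem}\label{lem:thick}
Let $G$ be a group that is generated by a subsemigroup $S$ without free pairs. Then $G=SS^{-1}$ and $S$ is thick in $G$.
\end{lem}

\begin{proof}
For $b,c\in S$, Lemma~\ref{lem:relation} yields $p,q\in S$ with $bp=cq$. Then $ab^{-1}cd^{-1}=(ap)(dq)^{-1}$ for all
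$a,d\in S$. Hence $SS^{-1}$ is a subgroup. It contains $S$ and so equals $G$.

Let $F\subseteq G$ and $s\in S$ with $Fs\subseteq S$, and let $g\in G$. Since $gs\in SS^{-1}$, we have $t\in S$ with
$gst\in S$. Then $(F\cup\{g\})st\subseteq S$. Thus $S$ is thick by induction on $|F|$.
\end{proof}

\begin{lem}\label{lem:closure}
Condition~\eqref{eq:nf} is inherited by quotients and by subgroups of finite index.
\end{lem}

\begin{proof}
For quotients, lift a given finite set to $G$ and note that relations between elements of a translate are preserved by
the quotient map.

Let $H\leq G$ have finite index, let $C$ be a finite set with $G=HC$, and let $F\subseteq H$ be finite.
Choose $s\in G$ such that $FCs$ contains no free pair, and $c\in C$ such that $s^{-1}\in Hc$.
Then $cs\in H$ and $Fcs$ contains no free pair.
\end{proof}

We use the following facts without further mention. A finitely generated group has only finitely many subgroups of any
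given finite index. Each of them is finitely generated and contains a characteristic subgroup of the whole group of
finite index. Finitely generated virtually nilpotent groups are residually finite. We record one more
well-known fact.

\begin{lem}\label{lem:finite}
If $A$ is a finite normal subgroup of $G$ and $G/A$ is virtually nilpotent, then $G$ is virtually nilpotent.
\end{lem}

\begin{proof}
Let $H/A$ be nilpotent and of finite index in $G/A$. The centralizer $C$ of $A$ in $H$ has finite index in $G$.
It is nilpotent since $C\cap A$ is central in $C$ and $C/(C\cap A)$ embeds into $H/A$.
\end{proof}

\section{Kernels of nilpotent quotients}\label{sec:kernels}

In this section we show that under~\eqref{eq:nf} every normal subgroup of a finitely generated group with virtually
nilpotent quotient is finitely generated.

Let $H$ be a group with a finite generating set $Y$. The Cayley graph of $H$ has the edges $\{h,hy\}$ for $h\in H$ and
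$y\in Y$. For a nonzero homomorphism $\chi\colon H\to(\R,+)$ we write $\chi\in\Sigma^1(H)$ if the subgraph induced on
$\{h\in H\mid \chi(h)\geq0\}$ is connected. This condition does not depend on the choice of
$Y$~\cite[Chapter A]{St:NS}. We need the following theorem of Bieri, Neumann and Strebel.

\begin{thm}[{\cite[Theorem B1]{BNS:GI}, \cite[Theorem A4.1]{St:NS}}]\label{thm:bns}
Let $H$ be a finitely generated group with a normal subgroup $L$ such that $H/L$ is abelian. Then $L$ is finitely
generated iff $\chi\in\Sigma^1(H)$ for every nonzero homomorphism $\chi\colon H\to\R$ that vanishes on $L$.
\end{thm}

Strebel~\cite{St:NS} applies this theorem to groups that have no free pairs at all.
The next lemma is a version of that application which needs relations only between the members of one generating set.

\begin{lem}\label{lem:sigma}
Let $H$ be a nontrivial group with a finite generating set $Y$ that contains no free pair. Let $\chi\colon H\to\R$ be a
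homomorphism that is positive on all of $Y$ or negative on all of $Y$. Then $\chi\in\Sigma^1(H)$.
\end{lem}

\begin{proof}
Inverting a relation between $x$ and $y$ yields a relation between $x^{-1}$ and $y^{-1}$ with both words reversed.
Hence $Y^{-1}$ contains no free pair either. Replacing $Y$ by $Y^{-1}$ if necessary, we may assume that
$\varepsilon:=\min\{\chi(y)\mid y\in Y\}$ is positive. Fix $t\in Y$.
For $m\in\R$ let $\Gamma_m$ be the subgraph of the Cayley graph for $Y$ that is induced on $\{h\in H\mid\chi(h)\geq m\}$.
We claim that
\begin{equation}\label{eq:push}
\text{if $g,g'$ are connected in $\Gamma_m$, then $gt,g't$ are connected in $\Gamma_{m+\varepsilon}$.}
\end{equation}
It suffices to consider a single edge $\{h,hy\}$ of $\Gamma_m$ with $y\in Y$. By Lemma~\ref{lem:relation} we have words
$u,v$ with $t\,u(t,y)=y\,v(t,y)$. Start at $ht$ and follow $u$ to the vertex $ht\,u(t,y)=hy\,v(t,y)$. Then follow $v$
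backwards to $hy$, and take the edge to $hyt$. Every vertex on this path is of the form $hw$ for a nonempty product $w$ of
elements of $Y$. Hence the path lies in $\Gamma_{m+\varepsilon}$, and~\eqref{eq:push} is proved.

Now let $g\in H$ with $\chi(g)\geq0$. Since $Y$ generates $H$, the vertices $1$ and $g$ are connected in $\Gamma_m$ for some
$m$. Choose an integer $k\geq0$ with $m+k\varepsilon\geq0$. By~\eqref{eq:push} the vertices $t^k$ and $gt^k$ are connected
in $\Gamma_0$. The paths $1,t,\dots,t^k$ and $g,gt,\dots,gt^k$ lie in $\Gamma_0$ as well. Thus $\Gamma_0$ is connected.
\end{proof}

The following is the main step. Note that~\eqref{eq:nf} is assumed for $G$ only and not for its subgroup $K$.

\begin{lem}\label{lem:step}
Let $G$ be a group satisfying~\eqref{eq:nf}. Let $L\leq K$ be normal subgroups of $G$ such that $K/L$ is cyclic and central
in $G/L$. If $K$ is finitely generated, then so is $L$.
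\end{lem}

\begin{proof}
Let $z\in K$ generate $K$ modulo $L$. Multiplying generators of $K$ by powers of $z$, we find $r_1,\dots,r_n\in L$ such that
$K=\langle z,r_1,\dots,r_n\rangle$. Let $r_0:=1$ and
\[ F:=\{r_iz^j\mid 0\leq i\leq n,\ 0\leq j\leq3\}. \]
By~\eqref{eq:nf} we have $s\in G$ such that $Fs$ contains no free pair. Consider the finitely generated group
\[ H:=\langle K,s\rangle=\langle z,s,r_1,\dots,r_n\rangle. \]
The quotient $H/L$ is generated by $sL$ and the central element $zL$. Hence it is abelian.

Let $\chi\colon H\to\R$ be a nonzero homomorphism that vanishes on $L$. We claim that for some $j\in\{0,1,2\}$
\begin{equation}\label{eq:sign}
\chi(z^js) \text{ and } \chi(z^{j+1}s) \text{ are both positive or both negative.}
\end{equation}
If $\chi(z)=0$, then $\chi(s)\neq0$ and any $j$ works. Otherwise the four numbers $\chi(z^js)$ for $0\leq j\leq3$ form a
strictly monotone sequence. At least three of them are nonzero, so two have the same sign. By monotonicity two
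consecutive ones have the same sign. This proves~\eqref{eq:sign}.

For $j$ as in~\eqref{eq:sign} let $t:=z^js$ and
\[ Y:=\{t,\ zt,\ r_1t,\dots,r_nt\}\subseteq Fs. \]
The subgroup generated by $Y$ contains $z,r_1,\dots,r_n$ and $s=z^{-j}t$. So $Y$ generates $H$. Further $Y$ contains no
free pair. Since $\chi(r_it)=\chi(t)$ for all $i$, it follows from~\eqref{eq:sign} that $\chi$ is positive on all of $Y$ or
negative on all of $Y$. Lemma~\ref{lem:sigma} yields $\chi\in\Sigma^1(H)$.

The set $Y$ depends on $\chi$, but the group $H$ does not. Thus $L$ is finitely generated by Theorem~\ref{thm:bns}.
\end{proof}

\begin{thm}\label{thm:kernel}
Let $G$ be a finitely generated group satisfying~\eqref{eq:nf}, and let $N$ be a normal subgroup such that $G/N$ is
virtually nilpotent. Then $N$ is finitely generated.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:closure} we may pass to a subgroup of finite index containing $N$ and assume that $G/N$ is nilpotent.
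The factors of the lower central series of $G/N$ are finitely generated. Refining this series we obtain normal subgroups
\[ G=K_0\geq K_1\geq\dots\geq K_m=N \]
of $G$ such that each $K_i/K_{i+1}$ is cyclic and central in $G/K_{i+1}$.
By Lemma~\ref{lem:step} and induction on $i$, every $K_i$ is finitely generated.
\end{proof}

\section{Identities}\label{sec:identities}

We combine Theorem~\ref{thm:kernel} with the following result of Burns and Medvedev, in which the identity is assumed to
hold in the whole group. For Theorems~\ref{thm:main} and~\ref{thm:residual} we only need its residually finite case,
see~\cite{Sh:CC,BMM:GS}.

\begin{thm}[\cite{BM:GL}]\label{thm:bm}
For every $n$ there exist $c,e\geq1$ with the following property. Every locally graded group $G$ that satisfies a
nontrivial identity of length $n$ has a nilpotent normal subgroup $N$ of class at most $c$ such that $G/N$ is locally finite
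of exponent dividing $e$. In particular, if $G$ is finitely generated, then it is virtually nilpotent.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:residual}]
\eqref{it:top} Let $N$ be a normal subgroup of finite index in $G$, and let $F$ be a transversal for $N$. We have $s\in G$
with $Fs\subseteq T$, and $Fs$ is again a transversal. So $T$ maps onto $G/N$, and $G/N$ satisfies every identity of $T$.
Since $G/R$ embeds into the product of these quotients, it satisfies every identity of $T$ as well.
Further $G/R$ is residually finite, hence locally graded. By Theorem~\ref{thm:bm} it is virtually nilpotent.

\eqref{it:bottom} By Lemma~\ref{lem:identity} the thick set $T$ contains no free pair. So $G$ satisfies~\eqref{eq:nf}, and
$R$ is finitely generated by~\eqref{it:top} and Theorem~\ref{thm:kernel}.

Let $U$ be a subgroup of finite index in $R$. Since $R$ is finitely generated, $U$ contains a characteristic subgroup $V$ of
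$R$ of finite index. Then $V$ is normal in $G$. By Lemma~\ref{lem:finite} the finitely generated group $G/V$ is virtually
nilpotent, hence residually finite. Thus $R\leq V$ and $U=R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u\approx v$ be a nontrivial identity of $S$ in $k$ variables, and let $g_1,\dots,g_k\in G$.
Choose a finite nonempty $X\subseteq S$ such that the group $H$ generated by $X$ contains $g_1,\dots,g_k$.
The semigroup $T:=S\cap H$ generates $H$ and satisfies $u\approx v$. By Lemmas~\ref{lem:identity} and~\ref{lem:thick} it is
thick in $H$. By Theorem~\ref{thm:residual}\eqref{it:bottom} the finite residual of $H$ is finitely generated and has no
proper subgroup of finite index. Since $G$ is locally graded, this residual is trivial.
Now $H$ satisfies $u\approx v$ by Theorem~\ref{thm:residual}\eqref{it:top}. In particular
$u(g_1,\dots,g_k)=v(g_1,\dots,g_k)$.
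\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:structure}]
\eqref{it:id}$\Rightarrow$\eqref{it:nb}, including the statement on $c$ and $e$, follows from Theorems~\ref{thm:main}
and~\ref{thm:bm}.

\eqref{it:nb}$\Rightarrow$\eqref{it:malcev} holds with the same $c,e$ since $N$ contains all $e$-th powers and satisfies
$u_c\approx v_c$.

\eqref{it:malcev}$\Rightarrow$\eqref{it:id} holds since $u_c$ and $v_c$ start with different letters.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ordered}]
The semigroup $S$ is cancellative and satisfies a nontrivial identity. So it has a group of fractions $G=SS^{-1}$.
Apart from the use of Corollary~\ref{cor:structure}, the two steps below are classical arguments on ordered groups,
cf.~\cite{BR:OG}.

{\bf Claim $G$ is orderable:} Let $P:=\{ab^{-1}\mid a,b\in S,\ a>b\}$, and let $a,b,a',b'\in S$.
Assume $ab^{-1}=a'b'^{-1}$ and choose $p,q\in S$ with $bp=b'q$. Then $ap=a'q$, and so $a>b$ iff $a'>b'$.
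Hence $G$ is the disjoint union of $P$, $\{1\}$ and $P^{-1}$.
Next assume $a>b$ and $a'>b'$, and choose $p,q\in S$ with $bp=a'q$. Then
\[ ab^{-1}a'b'^{-1}=(ap)(b'q)^{-1}\quad\text{and}\quad ap>bp=a'q>b'q. \]
Hence $PP\subseteq P$. For $s\in S$ the element $s(ab^{-1})s^{-1}=(sa)(sb)^{-1}$ is in $P$ iff $ab^{-1}$ is.
So $S$, and with it $G$, normalizes $P$. Thus $P$ is the positive cone of a two-sided invariant order on $G$.

Every nontrivial finitely generated subgroup of an orderable group maps onto $\Z$. So $G$ is locally graded.
By Corollary~\ref{cor:structure} it has a nilpotent normal subgroup $N$ of class at most $c$ that contains all $e$-th powers,
where $c,e$ depend only on $n$. Since $G$ is orderable, it also has unique roots, that is, $x^m=y^m$ with $m\geq1$ implies
$x=y$.

{\bf Claim $G$ is nilpotent of class at most $c$:} We show this by induction on $c$ for every group $G$ that has unique
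roots and such a subgroup $N$. For $c=0$ we have $g^e=1$ for all $g\in G$, and $G$ is trivial. Let $c>0$.
If $y$ commutes with $x^m$, then $(y^{-1}xy)^m=x^m$, and so $y$ commutes with $x$.
Hence the center of $N$ is contained in the center $Z$ of $G$, and $NZ/Z$ has class at most $c-1$.
Further $G/Z$ has unique roots. Indeed, if $x^m\in y^mZ$, then $y$ commutes with $x^m$, hence with $x$.
So $(xy^{-1})^m$ is central, and then $xy^{-1}$ is central. By induction $G/Z$ has class at most $c-1$.
\end{proof}

\section{Elementary amenable groups}\label{sec:ea}

For Theorem~\ref{thm:ea} we first adapt the eigenvalue argument for polycyclic groups without free pairs,
cf.~\cite{Ro:IM}, to condition~\eqref{eq:nf}.

\begin{lem}\label{lem:abelian}
Let $G$ be a finitely generated group satisfying~\eqref{eq:nf}. Let $A$ be a normal subgroup that is finite or finitely
generated abelian. If $G/A$ is virtually nilpotent, then so is $G$.
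\end{lem}

\begin{proof}
For finite $A$ this is Lemma~\ref{lem:finite}. Otherwise $A$ has a characteristic free abelian subgroup $A_0$ of finite
index, and $G/A_0$ is virtually nilpotent by Lemma~\ref{lem:finite}. So we may assume that $A$ is free abelian with basis
$a_1,\dots,a_d$.

Let $\rho\colon G\to\mathrm{GL}_d(\Z)$ be given by $\rho(g)a:=gag^{-1}$ for $a\in A$. Since $A\leq\ker\rho$, the image of $\rho$ is
virtually nilpotent. By the Lie--Kolchin--Mal'cev theorem it has a subgroup of finite index that is triangularizable over
$\CC$. Using Lemma~\ref{lem:closure} we pass to a subgroup of finite index containing $A$ and assume that $G/A$ is nilpotent
and $\rho(G)$ is triangular with respect to some basis of $\CC^d$.
The diagonal entries define homomorphisms $\lambda_1,\dots,\lambda_d\colon G\to\CC^\times$. We claim that
\begin{equation}\label{eq:four}
|\lambda_k(g)|<4\quad\text{for all } g\in G \text{ and } 1\leq k\leq d.
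\end{equation}
Let $g\in G$ and $F:=\{1,a_1,\dots,a_d\}\cdot\{1,g\}$. Choose $s\in G$ such that $Fs$ contains no free pair, and let
$t\in\{s,gs\}$. For $\epsilon_0,\dots,\epsilon_{m-1}\in\{0,1\}$ we have
\[ (a_i^{\epsilon_0}t)(a_i^{\epsilon_1}t)\cdots(a_i^{\epsilon_{m-1}}t)
=\Big(\prod_{j=0}^{m-1}\big(\rho(t)^ja_i\big)^{\epsilon_j}\Big)\,t^m. \]
Since $a_it,t$ is not a free pair, Lemma~\ref{lem:relation} yields two distinct sequences $(\epsilon_j)$ of the same
length for which these products agree. Taking their difference and writing $A$ additively, we obtain a nonzero polynomial
$p_i$ with coefficients in $\{-1,0,1\}$ such that $p_i(\rho(t))a_i=0$. Hence $p_1\cdots p_d$ annihilates $\rho(t)$, and each
$\lambda_k(t)$ is a nonzero root of some $p_i$.

A nonzero polynomial with coefficients in $\{-1,0,1\}$ has no root $\lambda$ with $|\lambda|\geq2$, since then
$|\lambda|^m>\sum_{j<m}|\lambda|^j$ for all $m\geq 0$. Applying this to $p_i$ and to its reciprocal polynomial, we see that
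$1/2<|\lambda_k(t)|<2$ for $t\in\{s,gs\}$. Now~\eqref{eq:four} follows from $\lambda_k(g)=\lambda_k(gs)/\lambda_k(s)$.

Applying~\eqref{eq:four} to all positive and negative powers of $g$ yields $|\lambda_k(g)|=1$ for all $k$. Since $\rho(g)$ is an
integer matrix, all $\lambda_k(g)$ are roots of unity by Kronecker's theorem. As $G$ is finitely generated, the common kernel
$H$ of $\lambda_1,\dots,\lambda_d$ has finite index. It contains $A$, and $\rho(H)$ is unitriangular. Hence
$[A,H,\dots,H]=1$ with $d$ occurrences of $H$. Since $H/A$ is nilpotent, so is $H$.
\end{proof}

We use Osin's refinement~\cite{Os:EC} of Chou's hierarchy~\cite{Ch:EA}. Let $\EG_0$ be the class of groups that are finite
or abelian. Let $\EG_{\alpha+1}$ consist of the directed unions of groups in $\EG_\alpha$ and of the groups that have a normal
subgroup in $\EG_\alpha$ with quotient in $\EG_0$. For a limit ordinal $\alpha$ let
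$\EG_\alpha:=\bigcup_{\beta<\alpha}\EG_\beta$. Then each $\EG_\alpha$ is closed under subgroups, and every elementary amenable group
is in some $\EG_\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:ea}]
By Lemmas~\ref{lem:thick} and~\ref{lem:closure}, both $G$ and $Q:=G/N$ satisfy~\eqref{eq:nf}.
By Theorem~\ref{thm:kernel} it suffices to show that $Q$ is virtually nilpotent.

Let $\alpha$ be the least ordinal such that $Q$ has a normal subgroup $K\in\EG_\alpha$ with $Q/K$ virtually nilpotent.
Such an ordinal exists since we may take $K=Q$. The group $K$ is finitely generated by Theorem~\ref{thm:kernel}.

Suppose $\alpha>0$. By minimality $\alpha=\beta+1$ for some $\beta$, and $K\notin\EG_\beta$. Since $K$ is finitely generated, it is
not a directed union of groups in $\EG_\beta$. Hence $K$ has a normal subgroup $M\in\EG_\beta$ such that $K/M$ is finite or
abelian. In the first case let $L\leq M$ be a characteristic subgroup of $K$ of finite index. In the second case let
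$L:=[K,K]\leq M$. Then $L$ is normal in $Q$, and $K/L$ is finite or finitely generated abelian.
By Lemmas~\ref{lem:closure} and~\ref{lem:abelian} the group $Q/L$ is virtually nilpotent. But $L\in\EG_\beta$, which
contradicts the choice of $\alpha$.

Thus $\alpha=0$, and $Q$ is virtually nilpotent by Lemma~\ref{lem:abelian}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
A finitely generated semigroup with a free pair has exponential growth. If there is no free pair, then the group generated
by the semigroup is virtually nilpotent by Theorem~\ref{thm:ea} with $N=1$. This group has polynomial growth, and hence so
does the semigroup.
\end{proof}

\end{document}
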